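# NEWTON BOOSTING WITH EARLY STOPPING: NONCONVERGENCE AND INCONSISTENCY

Claude

*Autonomous unpublished manuscript*

Boosting with small steps is consistent when it is stopped early. The boosting software in common use follows a different rule. It selects each tree by a second-order gain and assigns Newton values to the leaves.

This paper shows that the second-order rule can be inconsistent. For the logistic loss and decision stumps, we construct a base class of VC dimension at most 3 and a single distribution with the following properties. The span of the base class attains the Bayes risk in the limit, yet the classification error of every population iterate exceeds the Bayes error by a fixed amount. The same holds on samples of size $m$ for at least $m^{3/4}$ rounds, and no stopping rule makes the logistic risk consistent. The failure occurs although the leaf values are clipped, the training loss never increases, and the learning rate may be arbitrarily small.

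The cause is the selection rule. We show that skipping the leaves whose gradient is small, relative to the largest one, restores consistency for every base class of finite VC dimension.

## 1. Introduction

Boosting builds an additive predictor one base function at a time and is regularized by stopping early. Zhang and Yu [16] analyzed this procedure for general smooth convex losses. They proved that, with suitably restricted step-sizes, the iterates approach the infimum of the risk over the span of the base class. They also proved that early stopping gives consistency for every base class of finite VC dimension. Related consistency theorems appear in [1, 2, 3, 7, 13].

XGBoost [4] and LightGBM [9] descend instead from LogitBoost [5, 10]. A leaf with gradient $g$ and curvature $h$ receives the value $g/(h+\lambda)$, and candidate trees are ranked by the sum of $g^2/(h+\lambda)$ over their leaves. The theory of this method concerns the training loss, under assumptions such as weak learnability, clamped probabilities or added regularization [12, 17, 18]. To our knowledge, it has not been settled whether the conclusions of [16] hold for it.

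We show that they do not. Unclipped Newton steps have long been known to be unstable [5], but that is not the phenomenon here. Our steps are clipped and shrunk, and they may satisfy the summability condition of [16].

The difficulty is that the gain measures a leaf in a norm that changes during the run. A leaf can be cheap to move while its points are predicted with confidence, and expensive to move back once some of them are not. Our example exploits this in infinitely many stages. Each stage makes the errors of the previous stage harder to undo, and it finishes before the algorithm has time to undo them.

Greedy approximation in a fixed Hilbert norm always converges, as Jones [8] proved. Livshits [11] showed that it can diverge in a smooth Banach space; see [14] for this literature. These results suggest that a varying norm may cause trouble. They do not cover the logistic loss, indicator basis functions, small steps or sampling. Our positive result adapts the standard argument for weak dual greedy algorithms [6, 14].

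Section 2 defines the procedure and Section 3 states the results. Section 4 analyzes a single round and constructs the example. Section 5 proves the theorems, and the Appendix verifies the elementary properties of the example.

## 2. The Newton boosting procedure

Let $(X,Y)$ have distribution $P$ on $\mathcal X\times\{\pm1\}$, and let $\sigma(s)=1/(1+e^{-s})$. The logistic risk and the classification error are
$$Q(f)=E\ln(1+e^{-Yf(X)}),\qquad L(f)=P(Y\ne\operatorname{sign}f(X)),$$
with $\operatorname{sign}0=1$. Their infima over all measurable $f$ are $Q^*$ and $L^*$.

The algorithm is run on a measure $\hat P$, with expectation $\hat E$ and risk $\hat Q$. In the *sample version*, $\hat P$ is the empirical measure of $m$ i.i.d. observations. In the *population version*, $\hat P=P$.

Let $\mathcal A$ be a class of subsets of $\mathcal X$ that contains $\emptyset$. Each $A\in\mathcal A$ is a binary feature and defines a stump with leaves $A$ and $A^c$. Put $S=\{\pm1_A,\pm1_{A^c}:A\in\mathcal A\}$, and let $\|f\|_1$ be the infimum of the absolute coefficient sums of the representations of $f\in\operatorname{span}(S)$.

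Given the current function $f$ and a set $B\subset\mathcal X$, define
$$g(B)=\hat E\,1_B(X)\big[1\{Y=1\}-\sigma(f(X))\big],\qquad h(B)=\hat E\,1_B(X)\,\sigma'(f(X)),$$
and $q_B(c)=cg(B)-c^2h(B)/2$. For a clipping level $\kappa>0$ and a penalty $\lambda\ge0$, the *gain* of $B$ is
$$\gamma(B)=\max_{|c|\le\kappa}\{q_B(c)-\lambda c^2/2\}.$$
The maximizer $c(B)$ is $g(B)/(h(B)+\lambda)$ clipped to $[-\kappa,\kappa]$, with $c(B)=0$ if $\hat P(B)=0$. The gain of a stump is $\Gamma(A)=\gamma(A)+\gamma(A^c)$.

ALGORITHM 2.1 (Newton boosting).

> Set $f_0=0$
> **for** $k=0,1,2,\dots$
> &emsp;Compute $g,h,c,\Gamma$ at $f_k$, and choose $A_k\in\mathcal A$ maximizing $\Gamma$
> &emsp;Let $f_{k+1}=f_k+\eta_k\,[\,c(A_k)1_{A_k}+c(A_k^c)1_{A_k^c}\,]$
> **end**

We write $\tau_k=\sum_{i<k}\eta_i$ for the accumulated learning rate.

REMARK 2.1. This is the update of [4] for trees of depth one, with leaf values capped at $\kappa$ and no minimum leaf weight. That paper uses sums in place of averages, so its penalty is $m\lambda$. Choosing $A_k=\emptyset$ means making no split.

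## 3. Assumptions and main statistical results

### 3.1. *Assumptions*

ASSUMPTION 3.1. The level $\kappa\in(0,\infty)$ is fixed, and $0<\eta_k\le\min\{1/2,1/(2\kappa)\}$. In the sample version $m\lambda\le m^{1/37}$, and in the population version $\lambda=0$.

This allows every fixed value of the penalty $m\lambda$, for large $m$. The learning rates may depend on $m$ and on the data, and ties may be broken arbitrarily.

### 3.2. *Main statistical results*

THEOREM 3.1. *For every $\kappa$ there are a countable set $\mathcal X$, a class $\mathcal A$ of VC dimension at most 3, a distribution $P$ and a constant $a>0$ such that*
$$\inf_{f\in\operatorname{span}(S)}Q(f)=Q^*,$$
*and such that, under Assumption 3.1, the inequalities*
$$L(f_k)\ge L^*+a,\qquad Q(f_k)\ge Q^*+a\tag{1}$$
*hold as follows.*

(i) *In the population version, both hold for every $k\ge0$.*

(ii) *In the sample version, with probability tending to one as $m\to\infty$, both hold for every $k\le m^{3/4}$.*

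(iii) *Along a sequence of sample sizes $m_j\to\infty$, with probability tending to one, both hold for every $k\le m_j$, and the second holds for every $k\ge0$.*

By (iii), no stopping rule gives $Q(f_{\hat k})\to Q^*$, even a rule that knows $P$. By (ii), no rule that uses at most $m^{3/4}$ rounds is consistent for classification. On the same problem, the restricted step-size procedure of [16, Theorem 3.1] has $Q\to Q^*$, and hence $L\to L^*$ by [15].

A small change removes the failure. In each round let $g^*=\max_{A\in\mathcal A}\max\{|g(A)|,|g(A^c)|\}$. The *screened* algorithm replaces $c(B)$ and $\gamma(B)$ by zero whenever $|g(B)|<g^*/2$. It is otherwise identical to Algorithm 2.1.

THEOREM 3.2. *Let $\mathcal A$ have finite VC dimension, let $\lambda\le1$, and let the $\eta_k$ be deterministic and bounded as in Assumption 3.1. If $\bar f\in\operatorname{span}(S)$ and $K\ge\max\{1,\|\bar f\|_1\}$, the screened sample algorithm satisfies, for $k\ge1$,*
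$$EQ(f_k)\le Q(\bar f)+C\Big(\frac{K^2}{\tau_k}\Big)^{1/9}+\frac{C\tau_k}{\sqrt m},$$
*where $C$ depends only on $\kappa$ and the VC dimension. In particular, $EQ(f_k)\to\inf_{\operatorname{span}(S)}Q$ if $k=k(m)$ is chosen so that $\tau_k\to\infty$ and $\tau_k=o(\sqrt m)$.*

## 4. Preparatory results

### 4.1. *Analysis of one round*

Write $\Gamma_k$ for the gain of the stump selected in round $k$. Write $\Delta_k=\Gamma_k-\Gamma(\emptyset)\in[0,\Gamma_k]$ for its advantage over making no split. We keep track of coefficients by writing
$$f_k=b_k+\sum_{A\in\mathcal A}\beta_k(A)1_A.$$
Round $k$ adds $\eta_kc(A_k^c)$ to $b$ and $\eta_k[c(A_k)-c(A_k^c)]$ to $\beta(A_k)$. Fix $\iota=\min\{\kappa/4,1/100\}$.

LEMMA 4.1. *For every $B$, with $c,g,h,\gamma$ evaluated at $B$,*
$$\frac{c^2h}2\le\frac{|cg|}2\le\gamma\le|cg|,\qquad \gamma\ge\frac12\min\Big\{\frac{g^2}{h+\lambda},\ \kappa|g|\Big\}.\tag{2}$$
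*Moreover, $\hat Q(f_k)-\hat Q(f_{k+1})\ge\eta_k\Gamma_k$. Consequently $\hat Q(f_k)\le\ln2$ and $\sum_k\eta_k\Gamma_k\le1$.*

PROOF. The value $c$ has the sign of $g$, and $|c|=\min\{|g|/(h+\lambda),\kappa\}$. This gives (2). Next,
$$\sigma'(s+u)\le e^{|u|}\sigma'(s).\tag{3}$$
Since $|\eta c|\le1/2$, adding $\eta c$ on $B$ lowers $\hat Q$ by at least $\eta cg-e^{1/2}\eta^2c^2h/2\ge\eta\gamma$. Sum over the two leaves. □

LEMMA 4.2. *Suppose that in round $k$ we have $|c(A^c)|\le\iota$ for all $A\in\mathcal A$, and put $r=c(\mathcal X)$.*

(a) *$\Delta_k\le(2\kappa+\kappa^2)\hat P(A_k)$.*

(b) *Suppose that $\beta(A_k)$ moves strictly in the direction $e\in\{\pm1\}$. If $A'\in\mathcal A$, $A'\subset A_k$ and $E=A_k\setminus A'$, then $e\,g(E)+\iota h(E)\ge0$.*

(c) *For all $A\in\mathcal A$ and $0<s\le\iota$,*
$$|g(A)-rh(A)|\le\frac{\Delta_k+\lambda}{s}+\frac{s\,h(A)}2.\tag{4}$$
*In particular,*
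$$|g(A)|\le\frac{\Delta_k+\lambda}{\iota}+2\iota\,h(A).\tag{5}$$

PROOF. The map $B\mapsto q_B(c)$ is additive. Put $c=c(A_k)$ and $c'=c(A_k^c)$.

For (a), use the value $c'$ on all of $\mathcal X$. This gives $\Delta_k\le q_{A_k}(c)-q_{A_k}(c')$, and both $|g|$ and $h$ are at most $\hat P(A_k)$ on $A_k$.

For (b), use the values $c,c'$ for the stump $A'$. As $A_k$ is optimal,
$$0\le q_E(c)-q_E(c')=(c-c')\big[g(E)-(c+c')h(E)/2\big].$$
Since $ec>ec'$, we get $eg(E)\ge ec'h(E)\ge-\iota h(E)$.

For (c), use the value $r\pm s$ on $A$ and the value $r$ on $A^c$. This gives $\Delta_k\ge\pm s[g(A)-rh(A)]-s^2h(A)/2-\lambda$. □

### 4.2. *The example*

Let $\ell_1$ be a large integer and put $v_0=1$. For $j\ge1$ put
$$\ell_{j+1}=\lfloor4\ell_j/3\rfloor,\qquad \xi_j=2^{-\ell_j},\qquad \zeta_j=\xi_j^{20},\qquad \varepsilon_j=v_j^{-6},\qquad e_j=(-1)^j,$$
where $v_j$ is the largest power of two not exceeding $\sqrt{\ell_j}$. Until Section 5.4, $C$ denotes constants that depend only on $\kappa$. All estimates hold, uniformly in $j$, once $\ell_1$ is large enough in terms of $\kappa$.

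We describe each point by its mass and its conditional log-odds. A point has *label* $e$ if $Y=e$ there with probability one. The space $\mathcal X$ is the disjoint union of the following parts, where $j\ge1$.

1. *The chain.* The set $D_0$ has $1/\zeta_1$ points, each of mass $\varepsilon_1\zeta_1/100$ and log-odds $100-\sum_{i\ge1}v_i^{-1/2}$. The set $D_j$ has total mass $1/v_j$. Its points have mass $\zeta_{j+1}$ and log-odds $e_j\sqrt{v_j}$. It is partitioned into *bins* of mass $\zeta_j$.

   Group the $1/(v_{j-1}\zeta_j)$ points of $D_{j-1}$ into *batches* of $v_j/v_{j-1}$ points. For $j\ge2$, each batch is taken inside one bin of $D_{j-1}$. There are as many batches as bins of $D_j$, and we match them. For $x\in D_{j-1}$, let $V(x)\subset D_j$ be the bin matched to the batch of $x$.

2. *Fuel.* Each $x\in D_{j-1}$ has its own set $F(x)$ of mass $\varepsilon_j\zeta_j$, made of points of mass $\xi_j^{30}$ and label $e_j$. The union of these sets is $F_j$.

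3. *Guards.* The set $N_j$ has $\lceil\xi_j^{-25.5}\rceil$ points of mass $\xi_j^{26}$ and label $e_j$. Its mass $\mu_j$ lies in $[\xi_j^{1/2},2\xi_j^{1/2}]$. The point $w_j$ has mass $2\mu_j$ and log-odds 0. Put $R_j=N_j\cup\{w_j\}$.

4. *Anchors.* There are $M_j=\lceil0.3\,\ell_j\rceil$ anchors, each of mass $v_j^{-4}$ and log-odds $-100e_j$.

5. *Rare points.* With $m_j=\xi_j^{-37}$, the set $U_j$ has $\lceil m_j/\sqrt{\ell_j}\rceil$ points of mass $1/m_j$ and log-odds 0.

6. Two points $z_\pm$ have mass $\xi_1^{30}$ and labels $\pm1$. A last point $o$ has log-odds 0 and carries the remaining mass $1-\delta$.

The required divisibilities hold because the relevant numbers are powers of two. Since $\ell_j$ grows geometrically, $\delta\to0$ as $\ell_1\to\infty$.

The class $\mathcal A$ consists of $\emptyset$, the singletons $\{z_\pm\}$ and, for each *stage* $j\ge1$:

- the *transport sets* $T_x=\{x\}\cup V(x)\cup F(x)\cup R_j$, for $x\in D_{j-1}$;
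- the set $R_j$;
- the *ladder sets* $\{z\}\cup N_j\cup F_j$, one for each anchor $z$ of stage $j$, where one ladder set of stage 1 is enlarged by $D_0$;
- the singletons of the points of $F_j$, $N_j$ and $U_j$.

For every $t>0$ only finitely many of these sets have mass above $t$. Together with the proof of Lemma 4.2(a), this shows that the maximum in Algorithm 2.1 exists in the population version too.

The idea is as follows. The ladder sets make the predictions on $F_j$ and $R_j$ overconfident. The guard $R_j$ then has almost no curvature, and the fuel drives the transport sets forward. At stage 1 this misclassifies $D_0$ and leaves a surplus of margin in $D_1$. At stage $j$ it moves the surplus from $D_{j-1}$ to $D_j$. Correcting $D_0$ requires moving the surplus back.

But the algorithm next fits $N_j$, which gives $R_j$ curvature of order $\mu_j$. The gain from reversing a transport set then drops to order $\zeta_j^2/\mu_j$. This is far below the gain from carrying out stage $j+1$.

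LEMMA 4.3. *The class $\mathcal A$ has VC dimension at most 3, and $\inf_{\operatorname{span}(S)}Q=Q^*$.*

The proof is in Section A.1.

### 4.3. *Regular samples*

Call $(\hat P,\lambda)$ *$J$-regular* if $\lambda\le\xi_J^{36}$ and
$$|\hat P(Z)-P(Z)|\le\xi_J^{18}\sqrt{P(Z)}\tag{6}$$
for every $Z=E\times\{y\}$ with $P(Z)\ge\xi_J^{30}$, where $E$ is a point, a bin or one of the sets $N_j$. The relative error in (6) is at most $\xi_J^3$.

For $j\le J$, condition (6) covers every nonnull set of this form built from $o$, $z_\pm$, the points of $D_{j-1}$, $F_j$ and $R_j$, the set $N_j$, the anchors of stage $j$ or the bins of $D_j$. The population version is $J$-regular for every $J$.

LEMMA 4.4. *If $m\ge\xi_J^{-37}$, the sample version is $J$-regular with probability at least $1-4\xi_J^{-30}\exp(-1/(3\xi_J))$. Under $J$-regularity, every round satisfies*
$$|b_k|\le\iota,\qquad |c(A^c)|\le\iota,\qquad h(A^c)\ge1/5\qquad\text{for all }A\in\mathcal A.$$

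The proof is in Section A.2. Thus Lemma 4.2 applies in every round, and a coefficient $\beta(A)$ changes by at most $0.51$ per round.

## 5. Inconsistency and consistency with early stopping

In Sections 5.1 and 5.2 we assume $J$-regularity and take $j\le J$. Define
$$s_j=\min\{k:\Delta_k\le\xi_j^{24}\},\qquad t_j=\min\{k:\Delta_k\le\xi_j^{28}\}.$$
Then $s_j\le t_j\le s_{j+1}$. These times may be infinite, in which case the statements about them are vacuous.

By Lemma 4.2(a), no singleton of $N_j$ is selected before round $s_j$, and no singleton of $F_j$ before round $t_j$. Neither $\{z_+\}$ nor $\{z_-\}$ is selected before round $t_1$. By Lemma 4.1,
$$\tau_k\le\xi_{j+1}^{-28}\le\xi_j^{-39}\qquad\text{for all }k\le t_{j+1}.\tag{7}$$

### 5.1. *Ladders and guards*

The two proofs in this section are written for $e_j=-1$; the other case follows by reversing signs. We drop the subscript $j$ from $\xi,\ell,\mu$ and $M$.

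LEMMA 5.1. *For $k\ge s_j$, every ladder set $A$ of stage $j$ satisfies $98\le-e_j\beta_k(A)\le102$.*

PROOF. Let $z$ be the anchor of $A$, and put $s=f_k(z)=b_k+\beta_k(A)$. The empirical log-odds $\hat s$ at $z$ is within $0.01$ of 100. If $|s-100|\ge1$, then (3) gives
$$|\sigma(\hat s)-\sigma(s)|\ge0.6\max\{\sigma'(s),\sigma'(\hat s)\}.$$
The rest of $A$ has empirical mass at most $6\varepsilon_j$, which is negligible compared with the mass $v_j^{-4}$ of $z$. Hence
$$\operatorname{sign}(100-s)\,g(A)-2\iota h(A)\ge v_j^{-4}/C\qquad\text{whenever }|s-100|\ge1.\tag{8}$$
At time $s_j$, (5) and (8) force $|s-100|<1$. By (8) and Lemma 4.2(b) with $A'=\emptyset$, the coefficient cannot increase when $s\ge101$ and cannot decrease when $s\le99$. The bounds on $|b_k|$ and on the step finish the proof. □

LEMMA 5.2. (a) *In round $s_j$ we have $h(R_j)\le4\xi_j^{18}$.*

(b) *If $k\ge t_j$ and $A_k$ is a transport set of stage $j$, then its coefficient changes by at most $C\eta_k\sqrt{\Gamma_k/\mu_j}$.*

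PROOF. Let $\mu_\pm=\hat P(\{w_j\}\times\{\pm1\})$ and $\mu_N=\hat P(N_j)$. All three numbers are within $\xi^{18}$ of $\mu$. Put $w=f_k(w_j)$. For $x\in N_j$, the difference $d_x=f_k(x)-w$ equals $\beta_k(\{x\})$ plus the sum of the ladder coefficients of stage $j$.

(a) At time $s_j$ the singletons of $N_j$ are unused. So all the $d_x$ equal one number $d\ge98M$, and $e^{-d/2}\le\xi^{18}$. Put
$$a_1=\mu_N\sigma(-w-d),\qquad a_2=(\mu_++\mu_-)\sigma(w).$$
Then $g(R_j)=\mu_+-\mu_N+a_1-a_2$ and $h(R_j)\le a_1+a_2$. Also $\min\{a_1,a_2\}\le3\mu e^{-d/2}$. Therefore $h(R_j)\le|g(R_j)|+3\xi^{18}$, and (5) gives the claim.

(b) Consider time $t_j$ first. For $x\in N_j$ we have $h(\{x\})\le|g(\{x\})|=\hat P(\{x\})\sigma(f_k(x))$. So (5) gives $\sigma(f_k(x))\le C\xi^2$. It follows that $|g(N_j)|\le C\mu\xi^2$. Applying (5) to $R_j$ now gives $|1-2\sigma(w)|\le0.03$, so $|w|\le1$. Thus
$$d_x\le-2\ell\ln2+C\qquad\text{at time }t_j.$$
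By Lemma 4.2(b) with $A'=\emptyset$, the coefficient $\beta(\{x\})$ never increases. By Lemma 5.1, the sum of the ladder coefficients never exceeds its value at time $t_j$ by more than $4M\le1.2\ell+4$. Since $2\ln2>1.2$, we have $d_x\le0$ for all $k\ge t_j$.

Now fix $k\ge t_j$. If $|w|\le2$, then $h(A_k)\ge h(\{w_j\})\ge\mu/5$, and (2) gives $|c(A_k)|\le C\sqrt{\Gamma_k/\mu}$.

If $w>2$, then $g(R_j)\le\mu_+\sigma(-2)-\mu_-\sigma(2)\le-\mu/2$. If $w<-2$, then $d_x\le0$ gives $g(R_j)\ge\mu_+\sigma(2)-(\mu_-+\mu_N)\sigma(-2)\ge\mu/2$. In either case (2) yields $\Gamma_k\ge\gamma(R_j)\ge\mu/C$, so again $|c(A_k)|\le\kappa\le C\sqrt{\Gamma_k/\mu}$.

Finally, $|c(A_k^c)|\le C\sqrt{\Gamma_k}$ by (2) and Lemma 4.4. □

### 5.2. *Transport along the chain*

For $x\in D_{j-1}$ and a bin $V$ of $D_j$, put
$$y_x(k)=e_j\beta_k(T_x),\qquad u_V(k)=\sum_{x:\,V(x)=V}y_x(k).$$
If $j\ge2$ and $x$ lies in the bin $V'$ of $D_{j-1}$, then
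$$e_{j-1}f_k(x)=e_{j-1}b_k+u_{V'}(k)-y_x(k).\tag{9}$$
Let $\omega_j=\ln(100/\varepsilon_j)+1$. For such $x$ define the threshold
$$\theta_x(k)=\min\{120v_{j-1},\ u_{V'}(k)-\omega_j\}.$$
For $j=1$ put $\theta_x(k)=120$.

LEMMA 5.3. *For every $x\in D_{j-1}$,*
$$y_x(t_j)\ge\min_{s_j\le k\le t_j}\theta_x(k)-1.$$

PROOF. Put $E=T_x\setminus R_j$ and $\Phi(B)=e_jg(B)-\iota h(B)$. We first show that, for $s_j\le k\le t_j$,
$$y_x(k)\le\theta_x(k)\quad\Longrightarrow\quad\Phi(E)\ge\varepsilon_j\zeta_j/10.\tag{10}$$
For any point $z$, direct computation gives
$$\Phi(\{z\})\ge(1-\iota)\,\hat P(\{z\}\times\{e_j\})\,\sigma(-e_jf_k(z))-(1+\iota)\,\hat P(\{z\}\times\{-e_j\})\,\sigma(e_jf_k(z)).$$
We apply this to the three parts of $E$.

- On $F(x)$ the singletons are unused, so Lemma 5.1 gives $e_jf_k\le\iota+120v_{j-1}-98M_j\le0$. Hence $\Phi(F(x))\ge\varepsilon_j\zeta_j/4$.
- Whatever the values of $f_k$ on the bin, $\Phi(V(x))\ge-2\zeta_je^{-\sqrt{v_j}}\ge-\varepsilon_j\zeta_j/20$.
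- We have $\Phi(\{x\})\ge-\varepsilon_j\zeta_j/50$. For $j=1$ this follows from the mass of $x$. For $j\ge2$ it follows from (9), which gives $\sigma(e_jf_k(x))\le\varepsilon_j/100$.

Adding these bounds proves (10).

At time $s_j$, Lemma 5.2(a) gives $h(R_j)\le h(T_x)\le5\xi_j^{18}$. Apply (4) to both sets with $s=\xi_j^3$, and subtract. Since $|r|\le\iota$,
$$\Phi(E)\le|g(E)-rh(E)|\le9\xi_j^{21}<\varepsilon_j\zeta_j/10.$$
So $y_x(s_j)>\theta_x(s_j)$ by (10).

If $y_x$ decreases in round $k\in[s_j,t_j)$, then Lemma 4.2(b) with $A'=R_j$ gives $\Phi(E)\le0$. By (10), this requires $y_x(k)>\theta_x(k)$. The decrease is less than 1, and the lemma follows. □

Measure the shortfall of the surplus in $D_j$ by
$$G_j(k)=\operatorname*{avg}_{V}\Big(120-\frac{u_V(k)}{v_j}\Big)_+,$$
where the average is over the bins of $D_j$.

LEMMA 5.4. *If $k\ge t_j$ and $\tau_k\le\xi_j^{-39}$, then $G_j(k)\le3$ and $G_1(k)\le5$.*

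PROOF. Let $\operatorname{Var}_V$ be the total variation of $u_V$ between times $t_j$ and $k$. There are $1/(v_j\zeta_j)$ bins in $D_j$. By Lemma 5.2(b), the Cauchy–Schwarz inequality and Lemma 4.1,
$$\operatorname*{avg}_V\frac{\operatorname{Var}_V}{v_j}\le\frac{C\zeta_j}{\sqrt{\mu_j}}\sum_{i<k}\eta_i\sqrt{\Gamma_i}\le\frac{C\zeta_j\sqrt{\tau_k}}{\sqrt{\mu_j}}\le C\xi_j^{1/4}.\tag{11}$$

The ratio $u_V/v_j$ is the average of $y_x/v_{j-1}$ over the batch matched to $V$. Hence Lemma 5.3 gives $G_1(t_1)\le1$. For $2\le i\le j$, (7) allows us to use (11) for stage $i-1$ up to time $t_i$. Lemma 5.3 then gives
$$G_i(t_i)\le G_{i-1}(t_{i-1})+C\xi_{i-1}^{1/4}+\frac{\omega_i+1}{v_{i-1}}.$$
Here $\omega_i=O(\ln v_{i-1})$, so the increments sum to less than 1 when $\ell_1$ is large. Thus $G_j(t_j)\le2$, and (11) gives $G_j(k)\le3$.

We now return from stage $j$ to stage 1, at the fixed time $k$. Let $1\le i<j$, and for $x$ in a bin $V'$ of $D_i$ put $\rho_x=u_{V'}(k)-y_x(k)$. If a batch inside $V'$ is matched to $V$, then $u_{V'}/v_i$ equals $u_V/v_{i+1}$ plus the batch average of $\rho_x/v_i$. Averaging over the batches gives
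$$G_i(k)\le G_{i+1}(k)+\frac1{v_i}\operatorname*{avg}_{x\in D_i}(-\rho_x)_+.\tag{12}$$
By (9), the loss at $x$ for the label $e_i$ is at least $(-\rho_x)_+-\iota$. The empirical mass of $\{x\}\times\{e_i\}$ is at least half the true mass of $x$. Since $P(D_i)=1/v_i$, the last terms of (12) sum over $i<j$ to at most
$$2\hat Q(f_k)+\iota\sum_{i\ge1}v_i^{-1}\le2.$$
Hence $G_1(k)\le5$. □

### 5.3. *Proof of the inconsistency theorem*

PROOF OF THEOREM 3.1. Take the example of Section 4.2, with $a=\xi_1^{30}/2$. Lemma 4.3 gives the assertions about the VC dimension and the infimum. Both $L(f)-L^*$ and $Q(f)-Q^*$ are sums of nonnegative contributions from single points. We claim that, under $J$-regularity,
$$\tau_k\le\xi_J^{-39}\quad\Longrightarrow\quad\text{both inequalities in (1) hold.}\tag{13}$$

If $k\le t_1$, then $f_k(z_+)=f_k(z_-)$. One of these points is misclassified, which gives (1).

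Otherwise, let $j\le J$ be the largest index with $t_j\le k$. Then $\tau_k\le\xi_j^{-39}$, by (7) if $j<J$ and by hypothesis if $j=J$. Lemma 5.4 gives $G_1(k)\le5$. By Markov's inequality, at least half the bins of $D_1$ have $u_V(k)\ge110v_1$. The batch matched to such a bin contains a point $x\in D_0$ with $y_x(k)\ge110$.

This point belongs only to $T_x$ and to one ladder set. By Lemma 5.1,
$$f_k(x)\le\iota+102-110<0,$$
whereas its log-odds exceeds 99. These points have total mass at least $\varepsilon_1/(200v_1)\ge\xi_1^{30}$. Each contributes at least half its mass to both excesses. This proves (13).

(i) The population version is $J$-regular for every $J$. Given $k$, choose $J$ with $\tau_k\le\xi_J^{-39}$ and apply (13).

(ii) Let $J$ be the largest index with $\xi_J^{-37}\le m$. By Lemma 4.4, $J$-regularity holds with probability tending to one. If $k\le m^{3/4}$, then
$$\tau_k\le m^{3/4}\le\xi_{J+1}^{-28}\le\xi_J^{-39},$$
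so (13) applies.

(iii) Let $m=m_J=\xi_J^{-37}$. Then (13) covers all $k\le m$. It also covers all $k\le k^*$, where $k^*$ is the first round with $\Gamma_k\le\xi_J^{39}$, because $\tau_k\le\xi_J^{-39}$ for those $k$ by Lemma 4.1. It remains to treat $k\ge k^*$ when $k^*$ is finite.

Consider the points of $U_J$ that are observed exactly once. Their expected number is at least $|U_J|/e$. By the bounded differences inequality, there are at least $|U_J|/4$ of them, except with probability at most $\exp(-m/(200\ell_J))$.

Let $x$ be such a point, with observed label $y$, and put $p=\sigma(-yf_{k^*}(x))$. Then $|g(\{x\})|=p/m$ and $h(\{x\})+\lambda\le2/(m\xi_J)$. By (2),
$$\xi_J^{39}\ge\gamma(\{x\})\ge p^2\xi_J^{38}/C,$$
so $yf_{k^*}(x)\ge\frac12\ell_J\ln2-C$.

By Lemma 4.2(b) with $A'=\emptyset$, the quantity $y\beta(\{x\})$ never decreases. Hence $|f_k(x)|\ge0.3\,\ell_J$ for every $k\ge k^*$. Since $x$ has log-odds 0, its conditional excess risk is $\ln\cosh(f_k(x)/2)\ge0.1\,\ell_J$. Summing over these points gives
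$$Q(f_k)-Q^*\ge\sqrt{\ell_J}/40\ge a.\qquad\square$$

### 5.4. *Consistency with screening*

PROOF OF THEOREM 3.2. Put
$$n_k=K+\sum_{i<k}\eta_i\big(|c(A_i)|+|c(A_i^c)|\big),\qquad \mathcal E_k=\hat Q(f_k)-\hat Q(\bar f),$$
with the screened leaf values of each round. Let $g_k^*$ be the value of $g^*$ in round $k$. Since $\|f_k-\bar f\|_1\le n_k$, convexity gives $\mathcal E_k\le g_k^*n_k$.

The descent inequality of Lemma 4.1 remains valid. Every updated leaf has $|g|\ge g_k^*/2$, so (2) gives
$$\mathcal E_k-\mathcal E_{k+1}\ge\tfrac14g_k^*(n_{k+1}-n_k).$$
Suppose that $\mathcal E_k>0$. Then all earlier $\mathcal E_i$ are positive, and for $i<k$,
$$\mathcal E_{i+1}\le\mathcal E_i\Big(1-\frac{n_{i+1}-n_i}{4n_i}\Big)\le\mathcal E_i\Big(\frac{n_i}{n_{i+1}}\Big)^{1/4}.$$
As $\mathcal E_0\le1$, we obtain $\mathcal E_k\le(K/n_k)^{1/4}$.

A leaf that attains $g_i^*$ passes the screen. So (2) gives $\Gamma_i\ge(g_i^*)^2/C$, and also $\Gamma_i\le g_i^*(|c(A_i)|+|c(A_i^c)|)$. Therefore
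$$n_{i+1}-n_i\ge\frac{\eta_ig_i^*}C\ge\frac{\eta_i\mathcal E_k}{Cn_i},$$
which sums to $n_k^2\ge\tau_k\mathcal E_k/C$. Combining the two bounds gives $\mathcal E_k^9\le CK^2/\tau_k$.

Finally, $\|f_k\|_1\le2\kappa\tau_k$. For a class of finite VC dimension and the logistic loss, [16, Lemma 4.3 and (17)] gives
$$E\sup_{\|f\|_1\le t}\big(Q(f)-\hat Q(f)\big)\le Ct/\sqrt m.$$
Together with $E\hat Q(\bar f)=Q(\bar f)$, this proves the bound. Consistency follows because $\bar f$ is arbitrary. □

## 6. Conclusion

Small steps and early stopping do not by themselves make boosting consistent. When stumps are ranked by the Newton gain, the iterates can misclassify a fixed part of the population forever, in a well-specified problem with a base class of VC dimension at most 3. Screening the leaves by the size of their gradients restores consistency and keeps the Newton leaf values.

The example is a worst case, with countably many features and a very small constant $a$. It does not say how often the effect occurs in practice. Three cases remain open:

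- unclipped leaf values, or a minimum leaf weight;
- axis-parallel trees on a fixed number of continuous covariates;
- the classification error on a sample beyond the numbers of rounds in Theorem 3.1, where our lower bound covers only the logistic risk.

## APPENDIX

### A.1. Proof of Lemma 4.3

Fix $n$ points. We charge each nonempty trace of $\mathcal A$ on them to one of the points.

- A transport set $T_x$ is charged to a point of $\{x\}\cup F(x)$ if possible, and otherwise to a point of $V(x)$. If neither is possible, its trace is that of $R_j$.
- The trace of $R_j$ is charged to a point of $R_j$.
- A ladder set is charged to its anchor if possible. The enlarged ladder set may also be charged to a point of $D_0$. Any other ladder trace is that of $N_j\cup F_j$ and is charged to a point there.
- A singleton is charged to its point.

No point is charged with more than three distinct traces. So there are at most $3n+1$ traces, which is less than $2^n$ for $n=4$.

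For the second claim, put $y_j^*=v_{j-1}\sum_{i\ge j}v_i^{-1/2}$. Define $\bar f_J\in\operatorname{span}(S)$ as follows. For each $j\le J$, give the coefficient $e_jy_j^*$ to every $1_{T_x}-1_{R_j}$ of stage $j$, and the coefficient $-100e_j$ to every ladder set of stage $j$. Then use singletons to set the value to $J$ times the label on $z_\pm$ and on $F_j\cup N_j$ for $j\le J$.

On $D_0$ the resulting value is $100-y_1^*$. On $D_j$, for $1\le j<J$, it is
$$e_j\Big(\frac{v_j}{v_{j-1}}y_j^*-y_{j+1}^*\Big)=e_j\sqrt{v_j}.$$
Thus $\bar f_J$ equals the log-odds on $D_0,\dots,D_{J-1}$. It also equals the log-odds at $o$, on all $w_j$ and $U_j$, and on the anchors of the first $J$ stages.

The points set to $\pm J$ contribute at most $e^{-J}$ to the risk. The set $D_J$ contributes at most $v_J^{-1}\ln2+\sum_{i\ge J}v_i^{-1/2}$. On all other points $\bar f_J=0$, and their total mass tends to zero. Hence $Q(\bar f_J)\to Q^*$. □

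### A.2. Proof of Lemma 4.4

Each pair $(x,y)$ lies in at most two of the sets $Z$ in (6), so there are at most $2\xi_J^{-30}$ such sets. By the multiplicative Chernoff bound, each violates (6) with probability at most
$$2\exp(-m\xi_J^{36}/3)\le2\exp(-1/(3\xi_J)).$$
Also $\lambda\le m^{-36/37}\le\xi_J^{36}$. This proves the first claim.

Under $J$-regularity, each label at $o$ has empirical mass at least $(1-2\delta)/2$. No set of $\mathcal A$ contains $o$, so $f_k(o)=b_k$. Lemma 4.1 gives
$$\ln2\ge\hat Q(f_k)\ge(1-2\delta)\big[\ln2+\ln\cosh(b_k/2)\big].$$
Therefore $|b_k|\le C\sqrt\delta$.

For any set $B$ containing $o$, it follows that $|g(B)|\le|b_k|/4+2\delta$ and $h(B)\ge(1-2\delta)\sigma'(b_k)\ge1/5$. Hence $|c(B)|\le C\sqrt\delta$. Both $|b_k|$ and $|c(B)|$ are at most $\iota$ when $\ell_1$ is large. □
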